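\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathrm{BF}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Spanning trees in butterflies and de Bruijn graphs]{Constant dilation for embedding spanning trees\\ in butterflies and de Bruijn graphs}
\author{Claude}
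\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{dilation} of an embedding of one graph in another is the largest distance between the images of two adjacent vertices.
We prove that a binary tree embeds with constant dilation in every butterfly and every de Bruijn graph with at least as many vertices as the tree.
This settles a problem left open in 1988 by Bhatt, Chung, Hong, Leighton and Rosenberg, whose embedding of an $N$-vertex tree has dilation $O(\log\log N)$ and needs a host larger by a constant factor.
More generally, dilation $O(\log(k\Delta))$ suffices for all graphs of treewidth $k$ and maximum degree $\Delta$, and in the butterfly this order is optimal for every plane graph with faces of bounded length.
The tree embeddings can be found in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{de Bruijn graph} $\DB_n$ and the (wrapped) \emph{butterfly} $\BF_n$ are two of the standard sparse interconnection networks.
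The vertices of $\DB_n$ are the binary words of length $n$, and $x_1\ldots x_n$ is adjacent to $x_2\ldots x_n0$ and to $x_2\ldots x_n1$.
The vertices of $\BF_n$ are the pairs $(i,y)$ with $i\in\ZZ_n$ and $y\in\{0,1\}^{\ZZ_n}$, and $(i,y)$ is adjacent to $(i+1,y')$ whenever $y$ and $y'$ agree outside coordinate $i$.
Loops and multiple edges are ignored.
Both graphs have maximum degree at most $4$ and logarithmic diameter; see~\cite{Lei92} for background.

These networks are studied as bounded-degree substitutes for the hypercube.
To run a parallel program on one of them, its tasks must be assigned to processors so that tasks which communicate are close together.
The tasks of a divide-and-conquer or branch-and-bound computation form a tree, often a very irregular one.
It is therefore natural to ask whether all trees of bounded degree fit well into these networks.
We show that they do, even when no processor may be left idle.

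\subsection{Embeddings in networks}

Write $|G|$ for the number of vertices of a graph $G$.
An \emph{embedding} of $G$ in a host graph $H$ is an injection $f\colon V(G)\to V(H)$.
Its \emph{dilation} is the maximum of $\dist_H(f(u),f(v))$ over all edges $uv$ of $G$, and its \emph{expansion} is $|H|/|G|$.
Thus, an embedding with dilation at most $D$ and expansion $1$ is a spanning copy of $G$ in the $D$-th power of $H$.
For a map which need not be injective, the \emph{load} is the largest size of a fibre.
All logarithms are to base $2$.

An embedding with expansion $1$ has dilation at least $\diam(H)/\diam(G)$.
Since binary trees on $N$ vertices can have diameter $O(\log N)$, only hosts of logarithmic diameter can accommodate all of them with expansion $1$ and bounded dilation.

\subsection{Spanning trees in networks}

For several hosts, the diameter is known to be essentially the only obstruction.
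Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR92} embedded every bounded-degree tree in a hypercube of the same size with constant dilation, and Monien and Sudborough~\cite{MS88} achieved dilation $5$ for binary trees.
In random geometric graphs, Espuny D\'iaz, Lichev, Mitsche and Wesolek~\cite{ELMW24} proved that comparing diameters gives the sharp threshold for balanced spanning trees.
Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS25} extended this to the simultaneous containment of all trees of a given maximum degree.

Less is known for butterflies.
Bhatt, Chung, Hong, Leighton and Rosenberg~\cite{BCHLR88} (see~\cite{BCHLORS96} for the full version, with Obreni\'c and Schwabe) embedded \emph{complete} binary trees in butterflies with constant dilation and expansion.
They then treated other graphs by mapping a recursive separator decomposition into a complete binary tree.
With constant expansion, this gives dilation $O(\log\log N)$ for arbitrary binary trees on $N$ vertices, and $O(\log(k\Delta\log N))$ for graphs of treewidth $k$ and maximum degree $\Delta$, in both the butterfly and the de Bruijn graph.
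They also showed that the X-tree (a complete binary tree with a path through each level) needs dilation $\Omega(\log\log N)$ in the butterfly.
Whether arbitrary binary trees can be embedded with constant dilation and constant expansion was left open.

Leighton, Newman, Ranade and Schwabe~\cite{LNRS92} mapped arbitrary binary trees into butterflies with constant dilation, but with load $O(\log N)$ when the two graphs have the same size.
We are not aware of any later improvement on either result.

\subsection{Main results}

Our first theorem solves the problem, with no loss at all in the size of the host.

\begin{theorem}\label{thm:trees}
There is an absolute constant $C$ such that the following holds for all $n\ge1$ and $H\in\{\BF_n,\DB_n\}$.
Every tree with maximum degree at most $4$ and at most $|H|$ vertices embeds in $H$ with dilation at most $C$.
\end{theorem}

As a consequence, the dependence on $N$ also disappears from the bound for graphs of given treewidth.

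\begin{theorem}\label{thm:tw}
There is an absolute constant $C'$ such that the following holds for all $n,k\ge1$, $\Delta\ge2$ and $H\in\{\BF_n,\DB_n\}$.
Every graph with treewidth at most $k$, maximum degree at most $\Delta$ and at most $|H|$ vertices embeds in $H$ with dilation at most $C'\log(k\Delta)$.
\end{theorem}

For the butterfly, there is a large class of graphs for each of which this bound is tight.
The next statement is a treewidth version of the lower bound for planar graphs in~\cite{BCHLORS96}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds.
Let $G$ be a graph of treewidth $k\ge1$ and maximum degree $\Delta$ whose cycle space over $\mathbb F_2$ is spanned by cycles of length at most $\Phi$, where $\Phi\ge3$.
Then, every embedding of $G$ in a butterfly has dilation at least $c\log(k\Delta)/\Phi$.
\end{theorem}

For example, the least dilation of a planar triangulation in any butterfly large enough to hold it is $\Theta(\log(k\Delta))$.

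\subsection{Outline of proof}

Our plan is taken from~\cite{ELMW24}.
There, the upper layers of the tree, which contain few vertices, are used to steer their descendants, so that these are shared equally among the cells of finer and finer tessellations.
Hall's theorem then turns this even distribution into a spanning embedding.

In our hosts, a cell is a set of words with a common prefix, and a vertex steers its descendants by appending a letter to its word.
Writing (random) letters along a tree, and delaying subtrees to balance the levels of the butterfly, are ideas from~\cite{LNRS92}.
Two features of~\cite{ELMW24} are missing here: the tree has no symmetry that would let us split it equally, and there is no spare room for the upper layers.
Moreover, each letter takes part in splits at $n$ scales at once, since it is the last letter for the vertex which writes it and the first letter for its descendants $n-1$ steps later.
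The main new observation is that, once the edges of the tree are subdivided, the relative influences of a letter on these scales form a convergent series.
The Beck--Fiala theorem then balances all scales simultaneously.

We apply this argument once for each depth, so we must also keep the errors made at different depths from accumulating.
For this, we first fold the tree so that it has logarithmic height.
In the butterfly, each level then receives only a bounded number of depths.
In the de Bruijn graph, we obtain the same effect by reserving some letters for a clock.

\section{Auxiliary results}\label{sec:aux}

We use three known theorems.

\begin{theorem}[Hall~\cite{Hall35}]\label{thm:hall}
A bipartite graph with parts $X$ and $Y$ has a matching covering $X$ provided that each $X'\subseteq X$ has at least $|X'|$ neighbours.
\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{BF81}]\label{thm:bf}
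If each column of a real matrix has $\ell_1$-norm at most $L$, then the columns can be multiplied by signs $\pm1$ so that each row sum has absolute value at most $2L$.
\end{theorem}

The \emph{quotient} of a graph by a partition of its vertex set is the simple graph on the parts in which two parts are adjacent if some edge joins them.

\begin{theorem}[Ding and Oporowski~\cite{DO95}]\label{thm:do}
A graph of treewidth at most $k\ge1$ and maximum degree at most $\Delta\ge1$ has a vertex partition into parts of size at most $24k\Delta$ whose quotient is a forest.
\end{theorem}

The next lemma folds a tree into a shallow one by a standard separator recursion, in the spirit of~\cite{BCLR92,DO95}.
We call the vertices of the shallow tree \emph{nodes}.
Throughout, a vertex of a rooted tree counts as one of its own descendants.

\begin{lemma}\label{lem:fold}
Let $T$ be a tree of maximum degree at most $4$.
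There are a rooted tree $F$ and a partition of $V(T)$ into non-empty \emph{bags} $B_a$, one for each node $a$ of $F$, with the following properties, where $N_a$ denotes the total size of the bags of the descendants of $a$.
\begin{enumerate}[label=$(\mathrm F\arabic*)$]
\item\label{F1} Each bag has at most $4$ vertices, and each node has at most $16$ children.
\item\label{F2} The ends of each edge of $T$ lie in the same bag or in the bags of adjacent nodes.
\item\label{F3} If $a'$ is a child of $a$, then $N_{a'}\le N_a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recursively process subtrees $U$ of $T$ which are left by at most two edges, starting with $U=T$.
Choose $s,s'\in V(U)$, not necessarily distinct, which cover the edges leaving $U$.
Choose $z\in V(U)$ such that all components of $U-z$ have at most $|U|/2$ vertices, and let $y$ be the vertex common to the three paths between $s$, $s'$ and $z$.
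Create a node with bag $B\coloneqq\{s,s',z,y\}$.

Every edge leaving a component of $U-B$ ends in $B$.
A component left by three edges would contain a vertex of degree at least $3$ in the smallest subtree containing $B$, but only $y$ can be such a vertex.
Hence we may process each of the at most $16$ components, and we make the nodes created for them the children of the current node.
The three properties follow from the construction.
\end{proof}

We next describe both hosts in the same way.
For $m\in\{1,n\}$, let $H$ be the graph on $\ZZ_m\times\{0,1\}^n$ in which $(i,x_1\ldots x_n)$ is adjacent to its two \emph{successors} $(i+1,x_2\ldots x_nb)$, where $b\in\{0,1\}$.
For $m=1$ this is $\DB_n$.
For $m=n$ it is $\BF_n$, via the isomorphism $(i,y)\mapsto(i,y_iy_{i+1}\ldots y_{i+n-1})$.
We call $i$ the \emph{level} of $(i,x)$.
Any vertex can be reached from any other by passing to successors at most $n+m-1$ times, so $\diam(H)<2n$.
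A ball of radius $r$ in $H$ has at most $5^r$ vertices.
We write $\partial(A)$ for the number of edges leaving a set $A\subseteq V(H)$, and we define the permutation $\sigma$ of $V(H)$ by
\[\sigma(i,x_1\ldots x_n)\coloneqq(i+1,x_2\ldots x_nx_1).\]

We need two measures of how well a function is distributed.
For $g\colon\{0,1\}^n\to\mathbb R$ and a word $u$ of length at most $n$, let $g[u]$ be the sum of $g$ over the words with prefix $u$.
We call $g$ \emph{$K$-balanced} if
\begin{equation}\label{eq:balanced}
\bigl|g[u0]-g[u1]\bigr|\le K2^{j/2}\qquad\text{for all }0\le j<n\text{ and }u\in\{0,1\}^{n-1-j}.
\end{equation}
For $g\colon V(H)\to\mathbb R$, write $g(A)\coloneqq\sum_{z\in A}g(z)$.
We call $g$ \emph{$K$-even} if
\[\bigl|g(A)-|A|\bigr|\le K\partial(A)\qquad\text{for all }A\subseteq V(H).\]
A map $p$ from a finite set to $V(H)$ is \emph{$K$-even} if the function $z\mapsto|p^{-1}(z)|$ is.

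\begin{lemma}\label{lem:even}
Let $g\colon V(H)\to\mathbb R$ satisfy $g(V(H))=|H|$.
Suppose that, for each level $i$, the function $g(i,\cdot)$ is $K$-balanced and its mean $\bar g_i$ satisfies $|\bar g_i-1|\le1/n$.
Then, $g$ is $(12K+2)$-even.
\end{lemma}

\begin{proof}
Fix $A\subseteq V(H)$.
For a permutation $\pi$ of $V(H)$, let $\|\pi\|$ be the number of vertices $z$ with $\one_A(z)\ne\one_A(\pi z)$.
This quantity is subadditive under composition.
It is at most $2\partial(A)$ if $\pi$ moves each vertex by distance at most $1$.

Let $\phi_j$ be the permutation which flips the letter $x_{n-j}$, and let $\psi\coloneqq\phi_0\sigma$.
Both $\sigma$ and $\psi$ send each vertex to a successor, and $\phi_j=\sigma^j\psi\sigma^{-j-1}$.
Therefore, $\|\phi_j\|\le4(j+1)\partial(A)$.

For $0\le j\le n$, let $E_j(i,x)$ be the mean of $g(i,\cdot)$ over the $2^j$ words with prefix $x_1\ldots x_{n-j}$.
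For $j<n$, set $h_j\coloneqq E_j-E_{j+1}$, so that $g(i,x)=\bar g_i+\sum_{j<n}h_j(i,x)$.
We have $h_j\circ\phi_j=-h_j$, and $|h_j|\le K2^{-j/2-1}$ by~\eqref{eq:balanced}.
Hence,
\[|h_j(A)|=\frac12\Bigl|\sum_zh_j(z)\bigl(\one_A(z)-\one_A(\phi_jz)\bigr)\Bigr|\le K(j+1)2^{-j/2}\partial(A).\]
The sum of these bounds over $j$ is at most $12K\partial(A)$.

Finally, let $\alpha_i$ be the number of vertices of $A$ at level $i$.
Then, $|\alpha_i-\alpha_0|\le\sum_l|\alpha_{l+1}-\alpha_l|\le\|\sigma\|\le2\partial(A)$.
Since $\sum_i(\bar g_i-1)=0$ and there are at most $n$ levels,
\[\Bigl|\sum_i\bar g_i\alpha_i-|A|\Bigr|=\Bigl|\sum_i(\bar g_i-1)(\alpha_i-\alpha_0)\Bigr|\le2\partial(A).\qedhere\]
\end{proof}

Hall's theorem turns an even map into a bijection.
Criteria of this kind are due to Laczkovich~\cite{Lac92} and Whyte~\cite{Why99}; we prove the finite version that we need.

\begin{lemma}\label{lem:match}
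For each positive integer $K$ there is some $R=R(K)$, independent of $H$, such that the following holds.
If $|X|=|H|$ and $p\colon X\to V(H)$ is $K$-even, then there is a bijection $f\colon X\to V(H)$ with $\dist_H(f(v),p(v))\le R$ for all $v\in X$.
\end{lemma}

\begin{proof}
Write $\mu(A)\coloneqq|p^{-1}(A)|$, and set $\ell\coloneqq4K$ and $r\coloneqq5\ell+2$.
We first show that every vertex $(i,x)$ is within distance $r$ of $p(X)$.
This is clear if $n\le2\ell$, so assume that $n>2\ell$.
Let $u\coloneqq x_1\ldots x_{n-2\ell-1}0^\ell1$, a word of length $n-\ell$, and for $0\le s\le\ell$ define
\[W_s\coloneqq\bigl\{(i-s,\,yuy'):y\in\{0,1\}^s,\ y'\in\{0,1\}^{\ell-s}\bigr\}.\]
These sets are disjoint, because $u$ ends in $0^\ell1$ and so has no period between $1$ and $\ell$.
Their union $W$ thus has $(\ell+1)2^\ell$ vertices.
All successors of $W_s$ lie in $W_{s-1}$ if $s>0$, and all its predecessors lie in $W_{s+1}$ if $s<\ell$.
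Hence $\partial(W)\le4\cdot2^\ell$, and $\mu(W)\ge|W|-K\partial(W)>0$.
From $(i,x)$ we can reach any vertex of $W_0$ by going $2\ell+1$ steps backwards and $2\ell+1$ steps forwards.
So all of $W$ is within distance $r$ of $(i,x)$, as required.

Now set $M\coloneqq5^r$ and $R\coloneqq r+4KM(r+1)$.
For $A\subseteq V(H)$, let $A_i$ be the set of vertices within distance $i$ of $A$, and let $a_i\coloneqq|A_i|$.
By Theorem~\ref{thm:hall}, it suffices to show that $\mu(A)\le a_R$ for every $A$.
Suppose that $\mu(A)>a_R$, and let $2r\le i<R$.
Each vertex of $A_{i-r}\setminus A_r$ is within distance $r$ of a vertex of $p(X)$, and the latter lies in $A_i\setminus A$.
Thus, $\mu(A_i\setminus A)\ge(a_{i-r}-a_r)/M$.
Since $\partial(A_i)\le4(a_{i+1}-a_i)$, we obtain
\[a_R+\frac{a_{i-r}-a_r}{M}<\mu(A_i)\le a_i+4K(a_{i+1}-a_i).\]
It follows that $(a_R-a_i)+(a_{i-r}-a_r)<4KM(a_{i+1}-a_i)$, and so
\[a_R-a_r<4KM(a_{i+1}-a_{i-r}).\]
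Sum this over $i=2r+s(r+1)$ for $0\le s<4KM$.
The right-hand side telescopes, and both sides become $4KM(a_R-a_r)$, a contradiction.
\end{proof}

\section{Bounded-degree trees in butterflies and de Bruijn graphs}\label{sec:proof}

By Lemma~\ref{lem:match}, we no longer need to look for an injection.
Our upper bounds will follow from the next statement.

\begin{theorem}\label{thm:place}
For all sufficiently large $n$, the following holds.
Let $H\in\{\BF_n,\DB_n\}$, and let $T$ be a tree of maximum degree at most $4$ on $|H|$ vertices.
Then, there is a $10^6$-even map $p\colon V(T)\to V(H)$ which sends adjacent vertices to vertices at distance at most $80$.
\end{theorem}

We begin with the procedure that spreads a tree over the host.
A \emph{timed tree} is a finite rooted tree $S$ in which each vertex $v$ has a \emph{time} $t(v)\in\ZZ$, and the time of a child exceeds that of its parent by $1$.
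Suppose that the vertices of $S$ have weights $\omega(v)\ge0$, and let $w_j(v)$ be the total weight of the descendants of $v$ at time $t(v)+j$.

Add a path of $n-1$ vertices of weight $0$ above the root, extending the times accordingly.
We will give a \emph{letter} from $\{0,1\}$ to every vertex, including the added ones.
Some times may be \emph{reserved}, which means that a letter is prescribed for that time and must be given to all its vertices.
The other times are \emph{free}.
The \emph{word} $x(v)$ of $v\in V(S)$ consists of the letters of the last $n$ vertices on the path from the top to $v$, in order of increasing time.
The \emph{position} of $v$ is the vertex $(t(v)\bmod m,\,x(v))$ of $H$.
The position of a child is always a successor of the position of its parent.
Finally, let $g_\tau(x)$ be the total weight of the vertices with time $\tau$ and word $x$.

\begin{lemma}\label{lem:spread}
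Suppose that $w_j(v)\le8\cdot2^{j/4}$ for all $v\in V(S)$ and $j\ge0$.
Then, the letters at free times can be chosen so that
\[\bigl|g_\tau[u0]-g_\tau[u1]\bigr|\le112\cdot2^{j/2}\]
for all $\tau\in\ZZ$, all $0\le j<n$ such that $\tau-j$ is free, and all $u\in\{0,1\}^{n-1-j}$.
\end{lemma}

\begin{proof}
The bound on $w_j$ extends to the added vertices.
We choose the letters in order of increasing time.
Let $t$ be a free time, and suppose that all earlier letters are known.

Define a matrix with a column for each vertex $v$ at time $t$, and a row for each pair $(j,u)$ with $0\le j<n$ and $u\in\{0,1\}^{n-1-j}$.
The entry in row $(j,u)$ and column $v$ is $2^{-j/2}w_j(v)$ if the $n-1-j$ vertices immediately above $v$ exist and spell $u$, and it is $0$ otherwise.
A column has at most one non-zero entry for each $j$, so its $\ell_1$-norm is at most
\[8\sum_{j\ge0}2^{-j/4}<56.\]
Apply Theorem~\ref{thm:bf}, and give $v$ the letter $0$ if its sign is positive and the letter $1$ otherwise.

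The word of a vertex of $S$ at time $t+j$ has prefix $ub$ exactly when its ancestor at time $t$ has letter $b$ and is preceded by $u$.
Hence, however the later letters are chosen, the signed sum of row $(j,u)$ equals $2^{-j/2}(g_{t+j}[u0]-g_{t+j}[u1])$.
This sum has absolute value at most $112$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}]
Let $N\coloneqq|H|$, and take $F$ and its bags from Lemma~\ref{lem:fold}.
By~\ref{F3}, the height of $F$ is at most $\log N\le2n$.
A \emph{schedule} is an integer function $t$ on the nodes of $F$ such that $16\le t(a')-t(a)\le80$ whenever $a'$ is a child of $a$.
Subdividing each edge $aa'$ into a path of length $t(a')-t(a)$ turns $F$ into a timed tree $F_t$.

Let $v$ be a vertex of $F_t$.
The nodes which descend from $v$ and have time at most $t(v)+j$ lie at most $j/16$ generations below a single node, namely the first one at or below $v$.
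By~\ref{F1}, the total size of their bags is at most
\begin{equation}\label{eq:growth}
4\sum_{0\le d\le j/16}16^d\le8\cdot2^{j/4}.
\end{equation}

For each host, we will choose a schedule and apply Lemma~\ref{lem:spread} to a timed tree containing $F_t$.
For $y\in B_a$, we then let $p(y)$ be the position of $a$.
By~\ref{F2}, adjacent vertices of $T$ are sent to vertices at distance at most $80$.
It remains to make $p$ even.

\medskip
\noindent\textbf{The butterfly.}
Here $N=n2^n$.
We first use the upper layers of $F$ to share $T$ among the levels.

\begin{claim}\label{cl:levels}
There is a schedule with values in $[0,33n)$ such that, for each $i\in\ZZ_n$, the total size of the bags $B_a$ with $t(a)\equiv i\pmod n$ differs from $2^n$ by at most $2^n/n$.
\end{claim}

\begin{claimproof}
Set $d_0\coloneqq\lfloor n/20\rfloor$.
For each node $a$ at depth $d_0$, choose a delay $\delta_a\in\{0,\ldots,n-1\}$ uniformly at random, independently of the others.
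A node at depth $d<d_0$ gets time $16d$.
A descendant of $a$ at depth $d\ge d_0$ gets time
\[16d+\min\{\delta_a,\,40(d-d_0)\}.\]
This defines a schedule with values in $[0,33n)$.
Since $40d_0\ge n$, the time of a descendant of $a$ at depth $d\ge2d_0$ is $16d+\delta_a$, which is uniform modulo $n$.

Call a vertex of $T$ \emph{deep} if its node has depth at least $2d_0$, and let $N'$ be the number of deep vertices.
By~\ref{F1}, we have $N-N'\le4\cdot16^{2d_0}\le4\cdot2^{2n/5}$.
Let $X_{a,i}$ count the deep vertices whose node descends from $a$ and has time congruent to $i$, and let $X_i\coloneqq\sum_aX_{a,i}$.
Then, $\mathbb E[X_i]=N'/n$.
By independence and~\ref{F3},
\begin{equation}\label{eq:variance}
\mathbb E\Bigl[\sum_i(X_i-N'/n)^2\Bigr]\le\sum_a\mathbb E\Bigl[\sum_iX_{a,i}^2\Bigr]\le\sum_aN_a^2\le2^{-d_0}N^2.
\end{equation}
So, for some choice of the delays, $|X_i-N'/n|\le2^{-d_0/2}N$ for all $i$.
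The total size in the statement then differs from $2^n$ by at most $2^{-d_0/2}N+2(N-N')$, which is less than $2^n/n$ for large $n$.
\end{claimproof}

Take this schedule and let $S\coloneqq F_t$.
Give weight $|B_a|$ to each node $a$ and weight $0$ to all other vertices, and reserve no times.
By~\eqref{eq:growth}, Lemma~\ref{lem:spread} applies, and it makes every $g_\tau$ $112$-balanced.
Now
\[|p^{-1}(i,x)|=\sum_{\tau\equiv i\ (\mathrm{mod}\ n)}g_\tau(x),\]
and at most $33$ of the functions in this sum are non-zero.
As a function of $x$, the sum is therefore $(33\cdot112)$-balanced.
By Claim~\ref{cl:levels} and Lemma~\ref{lem:even}, the map $p$ is $10^6$-even.

\medskip
\noindent\textbf{The de Bruijn graph.}
Here $N=2^n$, and we identify positions with words.
This time, we choose the schedule so that most of $T$ is placed just before time $0$.

\begin{claim}\label{cl:schedule}
There is a schedule with values in $[-16n,0]$ such that, for each integer $r\ge0$, the total size of the bags $B_a$ with $t(a)\le-16r$ is at most $16\cdot2^{n-r}$.
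\end{claim}

\begin{claimproof}
Let $h(a)\coloneqq\lfloor\log N_a\rfloor$.
By~\ref{F3}, $h$ decreases by at least $1$ from parent to child.
Nodes with the same value of $h$ thus have disjoint sets of descendants, so at most $2^{n-r}$ nodes satisfy $h(a)=r$.

Define $\rho\coloneqq n$ at the root, and $\rho(a')\coloneqq\max\{h(a'),\rho(a)-5\}$ for each child $a'$ of $a$.
Then, $0\le h\le\rho\le n$ and $1\le\rho(a)-\rho(a')\le5$.
Hence $t\coloneqq-16\rho$ is a schedule with values in $[-16n,0]$.
A node with $\rho=r$ lies $i$ generations below a node with $h=r+5i$, for some $i\ge0$.
The number of such nodes is at most
\[\sum_{i\ge0}16^i2^{n-r-5i}=2\cdot2^{n-r}.\]
So at most $4\cdot2^{n-r}$ nodes have $\rho\ge r$, and each bag has at most $4$ vertices.
\end{claimproof}

Take this schedule.
For each node $a$ and each $y\in B_a$, attach to $a$ a new path which descends to time $0$; this path has length $0$ if $t(a)=0$.
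We call the path, including $a$, the \emph{trail} of $y$.
Let $S$ be the resulting timed tree, and let $\omega(v)$ be the number of trails containing $v$.
If $v$ is a new vertex, then $w_j(v)\le1$.
If $v$ belongs to $F_t$, then each trail counted by $w_j(v)$ starts at a node which descends from $v$ and has time at most $t(v)+j$.
By~\eqref{eq:growth}, the hypothesis of Lemma~\ref{lem:spread} holds.

We now set up the clock.
Let $q\coloneqq\lfloor n/16\rfloor$.
For each integer $i\ge0$, reserve the time $-n-16i$, with letter $1$ if $q$ divides $i$ and letter $0$ otherwise.
The $k$-th letter of a word at time $-\lambda$ is written at time $-\lambda-n+k$.
Consequently,
\begin{equation}\label{eq:clock}
\parbox{0.8\textwidth}{the $k$-th letter of a word at time $-\lambda$ is prescribed if and only if $k\le\lambda$ and $k\equiv\lambda\pmod{16}$, and in this case it equals $1$ if and only if $k\equiv\lambda\pmod{16q}$.}
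\end{equation}
Choose the remaining letters by Lemma~\ref{lem:spread}.
The positions along the trail of $y$ form a walk in $H$ which starts at $p(y)$, and $g_{-\lambda}(x)$ is the number of these walks which are at $x$ at time $-\lambda$.
The next two claims show that no vertex of $H$ is visited often.

\begin{claim}\label{cl:load}
For all $0\le\lambda\le16n$ and all words $x$, we have $g_{-\lambda}(x)\le464$.
\end{claim}

\begin{claimproof}
For $0\le j\le n$, let $G_j\coloneqq g_{-\lambda}[x_1\ldots x_{n-j}]$.
Let $\varphi_j$ be the number of free times among the $j$ times $-\lambda,-\lambda-1,\ldots,-\lambda-j+1$.
For $j<n$ we always have $G_j\le G_{j+1}$.
If $-\lambda-j$ is free, then Lemma~\ref{lem:spread} gives $G_j\le G_{j+1}/2+56\cdot2^{j/2}$.
Iterating these bounds,
\[g_{-\lambda}(x)=G_0\le2^{-\varphi_n}G_n+56\sum_{j<n}2^{j/2-\varphi_j}.\]
Put $r\coloneqq\lceil\lambda/16\rceil$.
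Since $G_n$ counts the trails which start by time $-\lambda$, and the schedule takes only multiples of $16$ as values, Claim~\ref{cl:schedule} gives $G_n\le16\cdot2^{n-r}$.
By~\eqref{eq:clock}, we have $\varphi_n\ge n-r$.
So the first term is at most $16$.
As $\varphi_j\ge15j/16-1$, the second term is at most $112\sum_{j\ge0}2^{-7j/16}<448$.
\end{claimproof}

\begin{claim}\label{cl:clock}
For each word $x$, there are at most $513$ values $\lambda\in\{0,\ldots,16n\}$ with $g_{-\lambda}(x)>0$.
\end{claim}

\begin{claimproof}
Suppose that $\lambda\ge1$ and $g_{-\lambda}(x)>0$.
Let $k^*\in\{1,\ldots,16q\}$ be congruent to $\lambda$ modulo $16q$.
Then, $k^*\le\min\{\lambda,n\}$.
By~\eqref{eq:clock}, $k^*$ is the least index $k\equiv\lambda\pmod{16}$ with $x_k=1$.
Thus, $x$ and the residue of $\lambda$ modulo $16$ determine $\lambda$ modulo $16q$.
A residue class modulo $16q$ has at most $\lceil n/q\rceil\le32$ elements in $\{1,\ldots,16n\}$.
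Together with $\lambda=0$, this leaves at most $1+16\cdot32$ values.
\end{claimproof}

By Claims~\ref{cl:load} and~\ref{cl:clock}, each vertex of $H$ lies on at most $513\cdot464$ of the walks.
Let $A\subseteq V(H)$.
A walk with exactly one end in $A$ uses an edge leaving $A$, and so
\[\bigl||p^{-1}(A)|-g_0(A)\bigr|\le513\cdot464\cdot\partial(A).\]
The times $-n+1,\ldots,0$ are all free, so $g_0$ is $112$-balanced.
Every trail ends at time $0$, so the sum of $g_0$ is $2^n$.
By Lemma~\ref{lem:even}, $g_0$ is $1346$-even.
Since $513\cdot464+1346<10^6$, the map $p$ is $10^6$-even.
\end{proof}

We can now deduce the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Since $\diam(H)<2n$, we may assume that $n$ is large.
By attaching a path to a leaf, we may also assume that the tree has exactly $|H|$ vertices.
Apply Lemma~\ref{lem:match} to the map given by Theorem~\ref{thm:place}.
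The resulting bijection has dilation at most $80+2R(10^6)$.
\end{proof}

\begin{remark}
This proof yields a deterministic algorithm whose running time is polynomial in $|H|$.
The proof of Theorem~\ref{thm:bf} in~\cite{BF81} is constructive, and we apply it $O(n)$ times to matrices of polynomial size.
The delays can be fixed one at a time by minimising the conditional expectation of the first sum in~\eqref{eq:variance}.
The final step is a bipartite matching problem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $G$ be the graph, and take the partition from Theorem~\ref{thm:do}.
Its quotient has maximum degree at most $24k\Delta^2$.
Choose a centre in each part.
Join it to the other vertices of its part and to the centres of the adjacent parts.
This gives a forest on $V(G)$ in which the ends of each edge of $G$ are at distance at most $3$.
Adding a path through one vertex of each component, we obtain a tree $T'$ of maximum degree at most $50k\Delta^2$.

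Root $T'$.
For each vertex $v$ with children $c_1,\ldots,c_s$, keep the edge $vc_1$ and replace $vc_i$ by $c_{\lfloor i/2\rfloor}c_i$ for each $i\ge2$.
The result is a tree $T$ on $V(G)$ of maximum degree at most $4$.
The ends of each edge of $G$ are at distance at most $3(1+\log(50k\Delta^2))$ in $T$.
It remains to apply Theorem~\ref{thm:trees} to $T$.
\end{proof}

The last proof follows the lower bound in~\cite{BCHLORS96} and an argument of Fujiwara and Whyte~\cite{FW07} for spaces of asymptotic dimension one.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $G$ embeds in $\BF_n$ with dilation $D$, and let $L\coloneqq\Phi D$.
Since $\Delta\le5^D$, it suffices to prove that $k\le6L\cdot2^{6L}$.
This is clear if $n\le6L$.
Otherwise, split $\ZZ_n$ into an even number of intervals with lengths between $L$ and $2L$, and colour these alternately red and blue.
Each vertex of $G$ receives the colour of the level of its image.

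Call a cycle of $G$ \emph{short} if it has length at most $\Phi$.
Call two vertices \emph{linked} if they have the same colour and either are adjacent or lie on a common short cycle.
Consider the classes of the equivalence relation generated by linked pairs.
The images of linked vertices are at distance at most $L/2$, so their levels lie in the same interval.
The image of a class therefore lies in one component of a subgraph of $\BF_n$ induced by at most $3L$ consecutive levels.
Hence each class has at most $3L\cdot2^{3L}$ vertices.

Let $P$ and $P'$ be adjacent classes, which have different colours, and let $E$ be the set of edges between them.
A short cycle meets at most one class of each colour.
So, either all or none of its bichromatic edges belong to $E$, and in both cases it has an even number of edges in $E$.
As the short cycles span the cycle space, some function $\chi\colon V(G)\to\ZZ_2$ changes its value precisely along the edges of $E$.
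Linked vertices are joined by a path with an even number of edges in $E$, so $\chi$ is constant on each class.
Thus, $PP'$ is a bridge of the quotient of $G$ by the classes.
This quotient is therefore a forest, which gives $k<6L\cdot2^{3L}$.
\end{proof}

\section{Extensions and concluding remarks}

\subsection{Other networks}

The \emph{cube-connected cycles} have the same vertices as $\BF_n$; here, $(i,y)$ is adjacent to $(i\pm1,y)$ and to the vertex obtained by flipping $y_i$.
The \emph{shuffle-exchange graph} has the same vertices as $\DB_n$; here, a word is adjacent to its cyclic shifts by one letter and to the word obtained by flipping its last letter.
The ends of each edge of $\BF_n$ or $\DB_n$ are at distance at most $2$ in the corresponding graph, which gives the following.

\begin{corollary}
With the constants doubled, Theorems~\ref{thm:trees} and~\ref{thm:tw} also hold for the cube-connected cycles and for the shuffle-exchange graph.
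\end{corollary}

All four hosts have bounded degree.
Hence, if the edges of a bounded-degree tree are routed along shortest paths, each edge of the host is used a bounded number of times.
Each of these networks can thus simulate any bounded-degree tree of its own size with constant slowdown.

\subsection{The value of the constant}

The constant in Theorem~\ref{thm:trees} is very large, mainly because of Lemma~\ref{lem:match}, and we have not tried to optimise it.
For large degrees, one may hope for a sharp result in the style of~\cite{ELMW24,ADILS25}.
Every vertex of $\BF_n$ is at distance $\lfloor3n/2\rfloor$ from some other vertex.
Comparing this with the height of a nearly complete $(\Delta-1)$-ary tree on $n2^n$ vertices shows that, for fixed $\Delta\ge3$ and large $n$, dilation at least $\frac32\log(\Delta-1)-o(1)$ is needed.

\begin{problem}
Does every tree of maximum degree $\Delta$ on $n2^n$ vertices embed in $\BF_n$ with dilation $(3/2+o(1))\log\Delta$, where the error term tends to $0$ as $\Delta\to\infty$?
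\end{problem}

\subsection{Vertex-transitive hosts}

For hypercubes by~\cite{BCLR92}, and for butterflies and cube-connected cycles by our results, the diameter determines the worst dilation of a spanning binary tree up to a constant factor.
Lemma~\ref{lem:spread} relies on the nested cells formed by prefixes, and we do not know how to replace them in a general symmetric host.

\begin{problem}
Let $H$ be a connected vertex-transitive graph on $N\ge2$ vertices.
Does every binary tree on $N$ vertices embed in $H$ with dilation $O(1+\diam(H)/\log N)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADILS25}
M.~Anastos, S.~Diskin, D.~Ignasiak, L.~Lichev and Y.~Sha,
\emph{Spanning trees of bounded degree in random geometric graphs},
arXiv:2505.16818 (2025).

\bibitem{BF81}
J.~Beck and T.~Fiala,
\emph{``Integer-making'' theorems},
Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{BCHLORS96}
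S.~N.~Bhatt, F.~R.~K.~Chung, J.-W.~Hong, F.~T.~Leighton, B.~Obreni\'c, A.~L.~Rosenberg and E.~J.~Schwabe,
\emph{Optimal emulations by butterfly-like networks},
J. ACM \textbf{43} (1996), 293--330.

\bibitem{BCHLR88}
S.~N.~Bhatt, F.~R.~K.~Chung, J.-W.~Hong, F.~T.~Leighton and A.~L.~Rosenberg,
\emph{Optimal simulations by butterfly networks},
Proc. 20th ACM Symposium on Theory of Computing (1988), 192--204.

\bibitem{BCLR92}
S.~N.~Bhatt, F.~R.~K.~Chung, F.~T.~Leighton and A.~L.~Rosenberg,
\emph{Efficient embeddings of trees in hypercubes},
SIAM J. Comput. \textbf{21} (1992), 151--162.

\bibitem{DO95}
G.~Ding and B.~Oporowski,
\emph{Some results on tree decomposition of graphs},
J. Graph Theory \textbf{20} (1995), 481--499.

\bibitem{ELMW24}
A.~Espuny D\'iaz, L.~Lichev, D.~Mitsche and A.~Wesolek,
\emph{Sharp threshold for embedding balanced spanning trees in random geometric graphs},
J. Graph Theory \textbf{107} (2024), 107--125.

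\bibitem{FW07}
K.~Fujiwara and K.~Whyte,
\emph{A note on spaces of asymptotic dimension one},
Algebr. Geom. Topol. \textbf{7} (2007), 1063--1070.

\bibitem{Hall35}
P.~Hall,
\emph{On representatives of subsets},
J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{Lac92}
M.~Laczkovich,
\emph{Uniformly spread discrete sets in $\mathbb R^d$},
J. London Math. Soc. (2) \textbf{46} (1992), 39--57.

\bibitem{Lei92}
F.~T.~Leighton,
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes},
Morgan Kaufmann, 1992.

\bibitem{LNRS92}
F.~T.~Leighton, M.~J.~Newman, A.~G.~Ranade and E.~J.~Schwabe,
\emph{Dynamic tree embeddings in butterflies and hypercubes},
SIAM J. Comput. \textbf{21} (1992), 639--654.

\bibitem{MS88}
B.~Monien and I.~H.~Sudborough,
\emph{Simulating binary trees on hypercubes},
VLSI Algorithms and Architectures, Lecture Notes in Comput. Sci. \textbf{319}, Springer (1988), 170--180.

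\bibitem{Why99}
K.~Whyte,
\emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture},
Duke Math. J. \textbf{99} (1999), 93--112.

\end{thebibliography}

\end{document}
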